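\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{mainth}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\theoremstyle{definition}
\newtheorem{dfntn}[theo]{Definition}
\newtheorem{ass}[theo]{Assumptions}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
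\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rk}{rk}

\title[Stable Ulrich bundles on threefold scrolls over $\FF_e$]{Stable Ulrich bundles on threefold scrolls over $\FF_e$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fania and Flamini on Ulrich bundles over a family of threefold scrolls with base a Hirzebruch surface $\FF_e$. Two explicit elementary transformations provide bundles of ranks $2$ and $3$, and one dimension count shows that suitable direct sums of them deform to slope-stable bundles. This gives the generically smooth modular components for all $e\geqslant0$ and all ranks $r\geqslant2$ at once, without induction.

Two assertions of the original statement need correction, and we prove them in corrected form. Some scrolls defined by non-split extensions carry Ulrich line bundles missing from the original list. Moreover, for $e>0$ and odd $r\geqslant5$ the component has dimension $6(r-3)$ less than stated.
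\end{abstract}

\maketitle

\section*{Introduction}

A vector bundle on a smooth projective variety $Y\subset\PP^N$ is \emph{Ulrich} if its first $\dim Y$ negative twists have no cohomology. The notion comes from commutative algebra \cite{U}, and geometers took it up after the work \cite{ESW} on Chow forms; see \cite{Be} for a survey. On a given variety one would like to know which ranks occur, whether stable examples exist, and what their moduli spaces look like.

Fania and Flamini \cite{FF} studied these questions for the scrolls $\varphi\colon X=\PP(\cE)\to\FF_e$, polarized by the tautological class $\xi$, where $\cE$ is an extension of two very ample line bundles with $c_1(\cE)=3C+bf$ and $c_2(\cE)=k$ (see Assumptions \ref{ass}). Here $f$ is a fibre of the ruling $\pi\colon\FF_e\to\PP^1$ and $C$ is a section with $C^2=-e$. We write $\cO(\alpha,\beta)$ for $\cO_{\FF_e}(\alpha C+\beta f)$. The purpose of this paper is to give a short proof of their main theorem, in the following form.

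\begin{mainth}
Let $e\geqslant0$ and let $(X,\xi)$ be a scroll over $\FF_e$ as in Assumptions \ref{ass}.

\smallskip\noindent
{\rm (a)} The complete list of Ulrich line bundles on $X$ is:
\begin{itemize}
\item[(i)] when $e=0$,
\[L_1=\xi+\varphi^*\cO(2,-1),\qquad L_2=\xi+\varphi^*\cO(-1,b-1);\]
\item[(ii)] when $k=3t$ for an integer $t$ and $\pi_*(\cE(-C))\cong\cO_{\PP^1}(b-e-t)^{\oplus3}$,
\[M_1=2\xi+\varphi^*\cO(-1,t+e-b-1),\qquad M_2=\varphi^*\cO(2,2b-2e-t-1).\]
\end{itemize}
If the extension defining $\cE$ splits, the condition in {\rm (ii)} says exactly that $e=0$ and $(b,k)=(2t,3t)$.

\smallskip\noindent
{\rm (b)} For every $r\geqslant2$, the moduli space of Ulrich bundles on $X$ with rank $r$ and
\[
c_1=\begin{cases}
r\xi+\varphi^*\cO(3,b-3)+\varphi^*\cO\big(\frac{r-3}2,\frac{r-3}2(b-e-2)\big)&\text{for $r$ odd},\\[2pt]
r\xi+\varphi^*\cO\big(\frac r2,\frac r2(b-e-2)\big)&\text{for $r$ even}
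\end{cases}
\]
has a non-empty, generically smooth component $\cM(r)$ with
\[
\dim\cM(r)=\begin{cases}
\frac{r^2-1}4\,(6b-9e-4)&\text{for $r$ odd},\\[2pt]
\frac{r^2}4\,(6b-9e-4)+1&\text{for $r$ even}.
\end{cases}
\]
A general member of $\cM(r)$ is slope-stable of slope $8b-k-12e-3$, and is special if $r=2$.
\end{mainth}

Part (a) is Theorem \ref{thm:lb} together with Proposition \ref{prop:when}. Part (b), which covers both parts (b) and (c) of \cite[Main Theorem]{FF}, is Theorem \ref{thm:moduli}.

The hypotheses are those of \cite{FF}. So are the conclusions, except at two points where the original statement has to be corrected.

\begin{itemize}
\item In \cite{FF}, the bundles $M_1,M_2$ are said to occur only for $e=0$ and $(b,k)=(2t,3t)$. This is true for split extensions but false in general. For every $e>0$, some of these scrolls do carry Ulrich line bundles (Example \ref{ex:counter}).
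\item For $e>0$ and odd $r\geqslant5$, the dimension printed in \cite{FF} exceeds the dimension of the component constructed there by $6(r-3)$. The cause is a slip in a Riemann--Roch computation (Remark \ref{rem:dim}).
\end{itemize}

\begin{maincor}
Every such $X$ carries slope-stable Ulrich bundles of each rank $r\geqslant2$. They move in families of unbounded dimension, so $X$ is geometrically Ulrich wild. The least rank of an Ulrich bundle on $X$ is $1$ in cases {\rm (i)} and {\rm (ii)}, and is $2$ otherwise.
\end{maincor}

The proof in \cite{FF} runs three inductions on the rank: one for $e=0$, and one for each parity when $e>0$. Each step builds a simple extension, deforms it in a modular family, and studies limits of destabilizing subsheaves. For $e>0$ the starting bundles are taken from \cite{ACM} and \cite{Ant}, and the existence theorem of \cite{Ant} rests in turn on the Brill--Noether theorem of \cite{CoH}. The sequel \cite{FF2} takes the result of \cite{FF} as input, and \cite{FF3,FF4} apply the same induction to other bundles and other scrolls.

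Our proof of (b) takes place on $\FF_e$ and uses none of these results. We write down one bundle of rank $2$ and one of rank $3$, and check the required vanishings on monomials. In higher rank we take direct sums. Riemann--Roch gives $\chi(\cF',\cF'')<0$ for \emph{every} pair of bundles that could destabilize a deformation of such a sum, and this forces the general deformation to be stable. Stability then passes to $X$ by restriction to a section and a fibre of $\varphi$. Beyond textbook material, we quote only the general facts in Theorems \ref{thm:ulrich} and \ref{thm:def}.

The tools have a history. Lazarsfeld--Mukai bundles, which are dual to elementary transformations along curves, were used to produce Ulrich bundles in \cite{AFO,Kim}. Proving stability by bounding the non-stable locus is the strategy of \cite{CH} and \cite{FF}. Our count follows the one of Dr\'ezet and Le Potier for Harder--Narasimhan strata \cite{DLP}; compare \cite{Sch} for quivers. The criterion for a pull-back to be Ulrich is from \cite{FLP}. What we add is the explicit construction of Section \ref{S:low}, the uniform inequality of Lemma \ref{lem:num}(iii) that removes the inductions, the transfer of stability to $X$, and the two corrections.

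Section \ref{S:prel} collects preliminaries and reduces (b) to the base surface. Section \ref{S:lb} treats line bundles, Section \ref{S:low} ranks $2$ and $3$, and Section \ref{S:high} arbitrary rank. Section \ref{S:final} records the consequences on $\FF_e$ and explains the corrected dimension.

\subsection*{Notation and terminology}
The ground field is $\CC$. We identify line bundles with divisor classes. A sheaf is \emph{acyclic} if all its cohomology vanishes, including $H^0$. We put $\chi(\cF,\cG)=\sum_i(-1)^i\dim\Ext^i(\cF,\cG)$. On a polarized variety $(Y,H)$ the slope is $\mu(\cF)=c_1(\cF)\cdot H^{\dim Y-1}/\rk\cF$. Other conventions are as in \cite{H}.

\section{Preliminaries}\label{S:prel}

Let $Y$ be a smooth projective variety of dimension $d$ with a very ample divisor $H$.

\begin{dfntn}
A vector bundle $\cU$ on $Y$ is \emph{Ulrich} if $\cU(-jH)$ is acyclic for $1\leqslant j\leqslant d$. An Ulrich bundle of rank $2$ is \emph{special} if $c_1(\cU)=K_Y+(d+1)H$.
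\end{dfntn}

By Serre duality, $\cU$ is Ulrich if and only if its \emph{Ulrich dual} $\cU^\vee(K_Y+(d+1)H)$ is.

\begin{theo}[{\cite[\S2]{ESW}, \cite[Theorem 2.9]{CH}}]\label{thm:ulrich}
Let $\cU$ be an Ulrich bundle on $Y$.
\begin{itemize}
\item[(i)] $\cU$ is globally generated, $H^i(\cU)=0$ for $i>0$, and the Hilbert polynomial of $\cU$ depends only on its rank.
\item[(ii)] $\cU$ is semistable and slope-semistable. If it is not slope-stable, there is an exact sequence $0\to\cU'\to\cU\to\cU''\to0$ in which $\cU'$ and $\cU''$ are non-zero Ulrich bundles of slope $\mu(\cU)$.
\end{itemize}
\end{theo}

Being Ulrich is an open condition in flat families, and so is slope-stability. The \emph{moduli space of Ulrich bundles} is the corresponding open subset of the moduli space of semistable sheaves.

\begin{theo}[{\cite[2.2.7, 2.2.8, 4.5.2]{HL}}]\label{thm:def}\leavevmode
\begin{itemize}
\item[(i)] Let $\cK\subset\cV$ be coherent sheaves on $Y$. At the point $\cV\to\cV/\cK$, the scheme $\Quot(\cV)$ has tangent space $\Hom(\cK,\cV/\cK)$, and it is smooth if $\Ext^1(\cK,\cV/\cK)=0$.
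\item[(ii)] If $\cU$ is stable and $\Ext^2(\cU,\cU)=0$, the moduli space of semistable sheaves is smooth of dimension $\dim\Ext^1(\cU,\cU)$ at $[\cU]$.
\end{itemize}
\end{theo}

From now on $S=\FF_e$, with canonical class $K=\cO(-2,-e-2)$. For $\alpha\geqslant-1$,
\begin{equation}\label{eq:push}
\pi_*\cO(\alpha,\beta)=\bigoplus_{i=0}^{\alpha}\cO_{\PP^1}(\beta-ie),\qquad R^1\pi_*\cO(\alpha,\beta)=0.
\end{equation}
A bundle on $\PP^1$ is acyclic exactly when all its summands have degree $-1$. Using Serre duality for $\alpha\leqslant-2$, we find that $\cO(\alpha,\beta)$ is acyclic if and only if
\begin{equation}\label{eq:acyclic}
\alpha=-1,\quad\text{or}\quad(\alpha,\beta)\in\{(0,-1),(-2,-e-1)\},\quad\text{or}\quad(e,\beta)=(0,-1).
\end{equation}

\begin{ass}\label{ass}
The integers $e\geqslant0$, $b$, $k$ satisfy $b-e<k<2b-4e$, and $\cE$ is any extension
\begin{equation}\label{eq:E}
0\to A\to\cE\to B\to0,\qquad A=\cO(2,2b-k-2e),\quad B=\cO(1,k-b+2e).
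\end{equation}
We let $\varphi\colon X=\PP(\cE)\to S$ be the projection, $F$ a fibre of $\varphi$, and $\xi=\cO_{\PP(\cE)}(1)$.
\end{ass}

The inequalities say that $A$ and $B$ are very ample, and they force $b\geqslant3e+2$. Since $H^1(A)=0$, the sections of $\cE$ surject onto $\cE|_Z$ for every subscheme $Z$ of length two, so $\xi$ is very ample. We have $c_2(\cE)=A\cdot B=k$. We polarize $X$ by $\xi$, and $S$ by the very ample class $h=c_1(\cE)=\cO(3,b)$. Put
\begin{equation}\label{eq:n}
n=2b-3e\geqslant4,\qquad\text{so that}\qquad h^2=3n,\quad h\cdot K=-n-6,\quad\xi^3=3n-k.
\end{equation}
Recall that $K_X=-2\xi+\varphi^*(h+K)$ and that, for a bundle $\cF$ on $S$,
\begin{equation}\label{eq:leray}
H^i(X,\varphi^*\cF(j\xi))=\begin{cases}
H^i(S,\cF\otimes\cE)&j=1,\\
H^i(S,\cF)&j=0,\\
0&j=-1,\\
H^{i-1}(S,\cF(-h))&j=-2.
\end{cases}
\end{equation}

\begin{dfntn}
A non-zero vector bundle $\cF$ on $S$ is \emph{biacyclic} if $\cF$ and $\cF(-h)$ are acyclic. Equivalently, $\cF(h)$ is Ulrich on $(S,h)$.
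\end{dfntn}

Part (i) of the next lemma is \cite[Theorem 2.4]{FLP}.

\begin{lemma}\label{lem:pull}
Let $\cF$ be a non-zero vector bundle on $S$ and let $\cU=\xi\otimes\varphi^*\cF$.
\begin{itemize}
\item[(i)] $\cU$ is Ulrich if and only if $\cF$ is biacyclic.
\item[(ii)] $\Ext^i(\cU,\cU)\cong\Ext^i(\cF,\cF)$ for all $i$.
\item[(iii)] If $\cF$ is biacyclic and slope-stable, then $\cU$ is slope-stable, of slope $\xi^3+\mu(\cF)$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from \eqref{eq:leray}. For (iii), consider the section $\Sigma=\PP(B)\cong S$ of $\varphi$, whose class is $\xi-\varphi^*A$. The relation $\xi^2=\xi\cdot\varphi^*h-kF$ can be rewritten as $\xi^2=\Sigma\cdot\varphi^*h+(A^2)F$. So every bundle $\cG$ on $X$ satisfies
\[
\mu(\cG)=\mu(\cG|_\Sigma)+(A^2)\,\frac{\deg\cG|_F}{\rk\cG}.
\]
In particular $\mu(\varphi^*\cF)=\mu(\cF)$. Now let $0\neq\cG\subsetneq\varphi^*\cF$ have locally free quotient. Then $\cG|_\Sigma$ is a proper subbundle of $\cF$, so $\mu(\cG|_\Sigma)<\mu(\cF)$. Also $\cG|_F$ is a subbundle of a trivial bundle, so $\deg\cG|_F\leqslant0$. As $A^2>0$, we get $\mu(\cG)<\mu(\varphi^*\cF)$. By Theorem \ref{thm:ulrich}(ii), $\cU$ is slope-stable.
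\end{proof}

\section{Ulrich line bundles on the scrolls}\label{S:lb}

Put $\cW=\pi_*(\cE(-C))$. By \eqref{eq:push} and \eqref{eq:E}, we have $R^1\pi_*(\cE(-C))=0$ and an exact sequence
\begin{equation}\label{eq:W}
0\to\cO_{\PP^1}(2b-k-2e)\oplus\cO_{\PP^1}(2b-k-3e)\to\cW\to\cO_{\PP^1}(k-b+2e)\to0.
\end{equation}
Thus $\cW$ has rank $3$ and degree $3(b-e)-k$.

\begin{theo}\label{thm:lb}
The Ulrich line bundles on $X$ are $L_1,L_2$ when $e=0$, and $M_1,M_2$ when $k=3t$ and $\cW\cong\cO_{\PP^1}(b-e-t)^{\oplus3}$. There are no others.
\end{theo}

\begin{proof}
Write $L=a\xi+\varphi^*D$ with $D=\cO(\alpha,\beta)$. As in \cite{FLP,FF}, we separate cases according to $a$. If $L$ is Ulrich, then $L$ and its Ulrich dual $(2-a)\xi+\varphi^*(h+K-D)$ are globally generated, so $0\leqslant a\leqslant2$.

\smallskip\noindent
\emph{Case $a=1$.} Here $L$ is Ulrich if and only if $D$ and $D-h$ are acyclic. Their first coordinates differ by $3$, which \eqref{eq:acyclic} rules out for $e>0$. For $e=0$, the condition is that each of them has a coordinate equal to $-1$. This gives $D=\cO(2,-1)$ or $D=\cO(-1,b-1)$, that is, $L=L_1$ or $L=L_2$.

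\smallskip\noindent
\emph{Case $a=2$.} By \eqref{eq:leray}, $L$ is Ulrich if and only if $D$ and $\cE(D)$ are acyclic. Suppose first that $D$ is acyclic and $\alpha\neq-1$, and apply \eqref{eq:acyclic}. If $\alpha\geqslant-2$, then $\beta\geqslant-e-1$, so $A+D$ is effective and $H^0(\cE(D))\neq0$. If $\alpha\leqslant-3$, then $e=0$ and $\beta=-1$, so
\[\chi(\cE(D))=(\alpha+3)(2b-k)+(\alpha+2)(k-b)<0.\]
Hence we must have $\alpha=-1$. Then $D$ is acyclic, and $H^i(\cE(D))=H^i(\PP^1,\cW(\beta))$. So $L$ is Ulrich if and only if $\cW\cong\cO_{\PP^1}(-\beta-1)^{\oplus3}$. Comparing degrees gives $k=3t$ and $-\beta-1=b-e-t$, that is, $L=M_1$.

\smallskip\noindent
\emph{Case $a=0$.} This is Ulrich dual to the previous case, and the Ulrich dual of $M_1$ is $M_2$.
\end{proof}

\begin{prop}\label{prop:when}
Let $k=3t$. The isomorphism $\cW\cong\cO_{\PP^1}(b-e-t)^{\oplus3}$ holds for the split extension \eqref{eq:E} if and only if $e=0$ and $b=2t$. It holds for some extension \eqref{eq:E} if and only if $b\leqslant2t+e$.
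\end{prop}

\begin{proof}
Put $m=2t+e-b$. A twist of \eqref{eq:W} reads
\begin{equation}\label{eq:W0}
0\to\cO_{\PP^1}(-m)\oplus\cO_{\PP^1}(-m-e)\to\cW(t+e-b)\to\cO_{\PP^1}(2m+e)\to0,
\end{equation}
and the question is whether the middle term is trivial. In the split case this means $m=e=0$. In general it requires $m\geqslant0$. Conversely, for $m\geqslant0$ the matrix
\[
\begin{pmatrix}z_0^m&0\\z_1^m&z_0^{m+e}\\0&z_1^{m+e}\end{pmatrix}
\]
has rank $2$ at every point $[z_0:z_1]\in\PP^1$. So it defines an extension of the shape \eqref{eq:W0} with trivial middle term. This extension comes from some $\cE$. Indeed, $B(-C)$ is pulled back from $\PP^1$ and $R^1\pi_*(A(-C))=0$, so $\pi_*$ identifies $\Ext^1(B,A)$ with $\Ext^1\big(\pi_*(B(-C)),\pi_*(A(-C))\big)$.
\end{proof}

\begin{ex}\label{ex:counter}
For any $e>0$, the values $t=2e+1$, $b=5e+2$, $k=6e+3$ satisfy Assumptions \ref{ass} and $b=2t+e$. So some scroll with these invariants has Ulrich line bundles. For $e=1$ it is given by the non-split extension
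\[0\to\cO(2,3)\to\cE\to\cO(1,4)\to0.\]
Here $\cW=\cO_{\PP^1}(3)^{\oplus3}$, and $2\xi+\varphi^*\cO(-1,-4)$ is Ulrich. For $e=0$, the values $(b,k)=(5,9)$ give an example with $b\neq2t$.

These examples contradict part (a) of \cite[Main Theorem]{FF}. They are missed in Case II-a of the proof of \cite[Theorem 2.1]{FF}. For $e>0$ the range $b\leqslant2t+e$ is not examined there, and for $e=0$, $b<2t$ the relevant coboundary map can be bijective.
\end{ex}

\section{Ulrich bundles of ranks $2$ and $3$}\label{S:low}

By Lemma \ref{lem:pull}, it is enough to construct biacyclic bundles on $S$. We start from the line bundle
\[N=\cO(1,b-e-1).\]
By \eqref{eq:push} and \eqref{eq:acyclic}, $N(-h)$ is acyclic, $N$ has no higher cohomology, and $h^0(N)=n$. So it only remains to remove the sections of $N^{\oplus r}$.

\begin{lemma}\label{lem:elm}
Let $D\subset S$ be a disjoint union of smooth rational curves. Let $T$ be a line bundle on $D$ of degree $h\cdot\Gamma-1$ on each component $\Gamma$. If $\rho\colon N^{\oplus r}\to T$ is bijective on global sections, then $\ker\rho$ is a biacyclic bundle of rank $r$ with $c_1=rN-D$.
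\end{lemma}

\begin{proof}
Since $T$ is globally generated, $\rho$ is surjective. As $T$ is a line bundle on a divisor, $\ker\rho$ is locally free, with the stated rank and first Chern class. The map $\rho$ is bijective on all cohomology groups, because $H^1(T)=0$. So $\ker\rho$ is acyclic. Finally $N(-h)$ and $T(-h)$ are acyclic, hence so is $(\ker\rho)(-h)$.
\end{proof}

\begin{theo}\label{thm:low}
There are biacyclic bundles $\cF_2$ and $\cF_3$ on $S$, of ranks $2$ and $3$, with
\[c_1(\cF_2)=\cO(1,b-e-2),\qquad c_1(\cF_3)=\cO(3,b-3).\]
\end{theo}

\begin{proof}
\emph{Rank $2$.} Let $D$ be a smooth member of the very ample system $|N+f|$. It is a section of $\pi$, so $D\cong\PP^1$, and $N\cdot D=n-1$, $h\cdot D=2n$. Since $N(-D)=\cO(0,-1)$ is acyclic, restriction identifies $H^0(N)$ with the forms of degree $n-1$ in coordinates $z_0,z_1$ on $D$. Take $T=\cO_{\PP^1}(2n-1)$ and
\[\rho(\sigma_0,\sigma_1)=z_0^n\,\sigma_0|_D+z_1^n\,\sigma_1|_D.\]
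Every monomial of degree $2n-1$ is divisible by exactly one of $z_0^n$ and $z_1^n$, so $H^0(\rho)$ is bijective. Lemma \ref{lem:elm} gives $\cF_2$, with $c_1=N-f$.

\smallskip
\emph{Rank $3$.} Put $v=b-2e$. Then
\[\pi_*N=\cO_{\PP^1}(v-1)\oplus\cO_{\PP^1}(n-v-1),\qquad 2v\leqslant n\leqslant3v.\]
Let $z$ be an affine coordinate on $\PP^1$. Over $\{z\neq0,\infty\}$, choose generators $x,y$ of the two summands such that their global sections are spanned by $x,zx,\dots,z^{v-1}x$ and by $z^vy,\dots,z^{n-1}y$ respectively. Thus $H^0(N)$ has the basis $z^iw_i$, $0\leqslant i<n$, where $w_i=x$ for $i<v$ and $w_i=y$ for $i\geqslant v$. We read the index of $w_i$ modulo $n$.

Let $D$ be the union of the $n$ fibres over $\{z^n=1\}$, and let $T=N^{\otimes2}|_D$. On each fibre $T$ has degree $2=h\cdot f-1$, and
\[H^0(T)=\bigoplus_{i\in\ZZ/n}z^i\,\CC[x,y]_2,\]
where $\CC[x,y]_2$ is the space of quadratic forms. Put $\ell_j=x+(j+1)y$ and
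\[\rho(\sigma_0,\sigma_1,\sigma_2)=\ell_0\,\sigma_0|_D+z^v\ell_1\,\sigma_1|_D+z^{2v}\ell_2\,\sigma_2|_D.\]
For each $i\in\ZZ/n$, the image of $H^0(\rho)$ contains $z^i$ times each of the three forms
\begin{equation}\label{eq:three}
\ell_0\,w_i,\qquad\ell_1\,w_{i-v},\qquad\ell_2\,w_{i-2v}.
\end{equation}
Now $w_{i-jv}=x$ exactly when $i$ lies in $I_j=\{jv,\dots,jv+v-1\}\subset\ZZ/n$. The sets $I_0,I_1,I_2$ cover $\ZZ/n$ because $3v\geqslant n$, and $I_0\cap I_1=\emptyset$ because $2v\leqslant n$. So one of the variables $x,y$ occurs twice among $w_i,w_{i-v},w_{i-2v}$, and the other occurs once. Two of the forms \eqref{eq:three} therefore span the multiples of the repeated variable, and the third is not such a multiple. Hence they span $\CC[x,y]_2$.

So $H^0(\rho)$ is surjective. It is bijective, since both spaces have dimension $3n$. Lemma \ref{lem:elm} gives $\cF_3$, with $c_1=3N-nf=\cO(3,b-3)$.
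\end{proof}

\section{Stable Ulrich bundles of arbitrary rank}\label{S:high}

Put $P=h+K$ and $R=h-nf$. From \eqref{eq:n} and $K^2=8$ we get
\begin{equation}\label{eq:PR}
\begin{gathered}
h\cdot P=2n-6,\qquad h\cdot R=0,\qquad K\cdot P=2-n,\\
P^2=n-4,\qquad R^2=-3n,\qquad P\cdot R=K\cdot R=n-6.
\end{gathered}
\end{equation}
In the next lemma, the bound in (i) can also be read off from \cite[Theorem 1.1]{Ant}, and the formula in (ii) is an instance of \cite[Proposition 2.12]{CH}.

\begin{lemma}\label{lem:num}
Let $\cF$ and $\cF'$ be biacyclic bundles of ranks $r$ and $r'$.
\begin{itemize}
\item[(i)] $2c_1(\cF)=rP+sR$ for a rational number $s=s(\cF)$ with $|s|\leqslant r$. In particular $\mu(\cF)=n-3$.
\item[(ii)] $\Ext^2(\cF,\cF')=0$ and, with $s'=s(\cF')$,
\[4\chi(\cF,\cF')=-(3n-4)rr'+(n-6)(r's-rs')+3nss'.\]
\item[(iii)] If $|s+s'|\leqslant1$, then $\chi(\cF,\cF')<0$.
\end{itemize}
\end{lemma}

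\begin{proof}
(i) By Riemann--Roch, $0=\chi(\cF)-\chi(\cF(-h))=h\cdot(c_1(\cF)-\frac r2P)$. Since $R$ spans $h^\perp$ over $\mathbb Q$, this gives $s$. Then $\deg\cF|_f=(r+3s)/2$.

If $D$ and $h-D$ are both effective, then $H^0(\cF(-D))$ injects into $H^0(\cF)=0$, and $H^2(\cF(-D))$ is a quotient of $H^2(\cF(-h))=0$. So $\chi(\cF(-D))\leqslant0$. Taking $D=f$ and $D=h-f$ gives
\begin{align*}
0&\geqslant\chi(\cF(-f))=-\chi(\cF|_f)=-\tfrac32(r+s),\\
0&\geqslant\chi(\cF(f-h))=\chi(\cF(-h)|_f)=\tfrac32(s-r).
\end{align*}

(ii) The two bundles are slope-semistable of the same slope, and $h\cdot K<0$. Hence $\Ext^2(\cF,\cF')^\vee=\Hom(\cF',\cF(K))=0$. Since $\chi(\cO_S)=1$, Riemann--Roch gives
\[
\chi(\cF,\cF')=r'\chi(\cF)+r\chi(\cF')-rr'+r'\,c_1(\cF)\cdot K-c_1(\cF)\cdot c_1(\cF').
\]
The first two terms vanish. Substituting (i) and \eqref{eq:PR} in the others gives the formula.

(iii) We have $|r's-rs'|\leqslant2rr'$ by (i), and $4ss'\leqslant(s+s')^2\leqslant1$. Since $n\geqslant4$,
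\[3n-4-2|n-6|=\min\{n+8,\,5n-16\}\geqslant n.\]
So (ii) yields $4\chi(\cF,\cF')\leqslant-nrr'+\frac34n<0$.
\end{proof}

\begin{prop}\label{prop:stable}
Every biacyclic bundle $\cG$ with $|s(\cG)|\leqslant1$ deforms to a slope-stable biacyclic bundle.
\end{prop}

\begin{proof}
By Theorem \ref{thm:ulrich}(i), $\cG$ is a quotient of $\cV=\cO_S(-h)^{\oplus p}$ for some $p$. Let $Q\subset\Quot(\cV)$ be the open subscheme of those $\cK\subset\cV$ for which $\cV/\cK$ is a biacyclic bundle, of any rank. It is of finite type, because only finitely many Hilbert polynomials occur.

Let $\cK\in Q$, let $\cF'$ be any biacyclic bundle, and let $i>0$. Then $\Ext^i(\cV,\cF')=0$ by Theorem \ref{thm:ulrich}(i), and $\Ext^{i+1}(\cV/\cK,\cF')=0$ by Lemma \ref{lem:num}(ii). Therefore
\begin{equation}\label{eq:hom}
\Ext^i(\cK,\cF')=0\quad(i>0),\qquad\dim\Hom(\cK,\cF')=\chi(\cK,\cF').
\end{equation}
By Theorem \ref{thm:def}(i), $Q$ is smooth of dimension $\chi(\cK,\cV/\cK)$ at $\cK$. Let $Q_0$ be the connected component containing the quotient $\cG$. All quotients in $Q_0$ have the rank and first Chern class of $\cG$.

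Let $Z\subset Q_0\times Q$ be the scheme of pairs $(\cK,\cK')$ with $\cK\subsetneq\cK'$. Such a pair gives an exact sequence of biacyclic bundles
\[
0\to\cF'=\cK'/\cK\to\cF=\cV/\cK\to\cF''=\cV/\cK'\to0.
\]
The fibre of $Z\to Q$ over $\cK'$ embeds in $\Quot(\cK')$, whose tangent space at $\cK$ is $\Hom(\cK,\cF')$. By \eqref{eq:hom} and the additivity of $\chi$,
\begin{align*}
\dim_{(\cK,\cK')}Z&\leqslant\chi(\cK',\cF'')+\chi(\cK,\cF')\\
&=\chi(\cK,\cF)+\chi(\cF',\cF'')=\dim Q_0+\chi(\cF',\cF'').
\end{align*}
As $s(\cF')+s(\cF'')=s(\cG)$, Lemma \ref{lem:num}(iii) gives $\chi(\cF',\cF'')<0$. Hence $\dim Z<\dim Q_0$, and a general $\cK\in Q_0$ is not in the image of $Z$. For such $\cK$, the bundle $\cV/\cK$ has no biacyclic quotient of smaller rank. By Theorem \ref{thm:ulrich}(ii), it is slope-stable.
\end{proof}

\begin{theo}\label{thm:moduli}
Part {\rm (b)} of the Main Theorem holds for all $e\geqslant0$ and $r\geqslant2$.
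\end{theo}

\begin{proof}
With the bundles of Theorem \ref{thm:low}, put
\[
\cG=\cF_2^{\oplus r/2}\quad\text{for $r$ even},\qquad
\cG=\cF_3\oplus\cF_2^{\oplus(r-3)/2}\quad\text{for $r$ odd}.
\]
We have $2c_1(\cF_2)=2P$ and $2c_1(\cF_3)=3P+R$. So $s=s(\cG)$ is $0$ for $r$ even and $1$ for $r$ odd. By Proposition \ref{prop:stable}, there is a slope-stable biacyclic bundle $\cF$ of rank $r$ with $c_1(\cF)=c_1(\cG)$.

By Lemma \ref{lem:pull}, $\cU=\xi\otimes\varphi^*\cF$ is a slope-stable Ulrich bundle. Its first Chern class $r\xi+\varphi^*c_1(\cG)$ is the required one, and its slope is
\[(3n-k)+(n-3)=8b-k-12e-3.\]
Since $\cF$ is simple, Lemmas \ref{lem:pull}(ii) and \ref{lem:num}(ii) give $\Ext^2(\cU,\cU)=0$ and
\begin{equation}\label{eq:dim}
\dim\Ext^1(\cU,\cU)=1-\chi(\cF,\cF)=1+\frac{(3n-4)r^2-3ns^2}4.
\end{equation}
This is $\frac{r^2}4(3n-4)+1$ for $s=0$ and $\frac{r^2-1}4(3n-4)$ for $s=1$, where $3n-4=6b-9e-4$.

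By Theorem \ref{thm:def}(ii), $[\cU]$ is a smooth point of the moduli space. Let $\cM(r)$ be the component through it. Then $\cM(r)$ is generically smooth of dimension \eqref{eq:dim}, and its general member is slope-stable by openness. For $r=2$ we have $c_1(\cU)=2\xi+\varphi^*(h+K)=K_X+4\xi$, so the members of $\cM(2)$ are special.
\end{proof}

This completes the proof of the Main Theorem. The Main Corollary follows, since stable bundles are indecomposable and $\dim\cM(r)$ tends to infinity with $r$.

\section{Final remarks on the base surface and on odd ranks}\label{S:final}

\begin{rem}\label{rem:surface}
Sections \ref{S:low} and \ref{S:high} also settle the corresponding question on $(\FF_e,h)$ for every $b\geqslant3e+2$ (cf.\ \cite[Theorem 5.1]{FF}). Let $\cG$ be as in the last proof. The slope-stable Ulrich bundles on $\FF_e$ with rank $r$ and first Chern class $c_1(\cG)+rh$ form a non-empty smooth moduli space, of pure dimension \eqref{eq:dim}.
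\end{rem}

\begin{rem}\label{rem:dim}
For $e>0$ and $r$ odd, the dimension given in \cite{FF}, both on $X$ and on $\FF_e$, is
\[
\Big(\frac{(r-3)^2}4+2\Big)(3n-4)+\frac92(r-3)n=\frac{r^2-1}4(3n-4)+6(r-3).
\]
This agrees with \eqref{eq:dim} only for $r=3$. The difference arises in the proof of \cite[Lemma 4.15]{FF}, where \cite[Proposition 2.12]{CH} is applied with $p_a(\FF_e)=1$ instead of $0$. The two Euler characteristics between the bundles of ranks $2$ and $3$ then each come out too small by $6$. So each of the $(r-3)/2$ inductive steps adds an excess of $12$ to the dimension.

On $\FF_e$, the printed value for $r\geqslant5$ is ruled out by Remark \ref{rem:surface}. On $X$, formula \eqref{eq:dim} applies to every component containing a stable Ulrich bundle $\xi\otimes\varphi^*\cF$ with the given rank and first Chern class. The general bundle of the component constructed in \cite{FF} has this form, as is shown in the proof of \cite[Theorem 5.1]{FF}. That component therefore has the dimension stated in our Main Theorem. Like \cite{FF}, we make no assertion about possible further components containing no such pull-back.
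\end{rem}

\end{document}
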